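\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the random Tur\'an theorem for linear even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\ex(G^r_{n,p},C^r_{2\ell})$ for the largest size of a subgraph of the binomial random $r$-graph that has no linear cycle of length $2\ell$. For $r\ge4$, Nie proved that this quantity is a.a.s.\ $O(pn^{r-1})$ once $p\ge(\log n)^{2r-2}n^{-r+2+\frac{1}{2\ell-1}}$, and Mubayi and Yepremyan independently obtained the same result up to polylogarithmic factors. Both proofs rest on the balanced supersaturation theorem of Morris and Saxton. We give a short proof from first principles, by counting weighted closed walks. It also lowers the factor $(\log n)^{2r-2}$ to $(\log n)^2$.
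\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element sets, called edges. For $r$-graphs $G$ and $F$, let $\ex(G,F)$ be the largest number of edges in a subgraph of $G$ with no copy of $F$. Taking $G$ to be the complete $r$-graph $K^r_n$ gives the classical Tur\'an number $\ex(n,F)$. We are concerned with the \emph{linear cycle} $C^r_k$, which arises from the graph cycle $C_k$ by giving each edge $r-2$ new vertices of its own. For $r\ge3$ its Tur\'an number has order $n^{r-1}$; see F\"uredi and Jiang~\cite{FJ} and Kostochka, Mubayi and Verstra\"ete~\cite{KMV} for exact results.

The random Tur\'an problem takes $G=G^r_{n,p}$, which keeps each edge of $K^r_n$ independently with probability $p$. As usual, \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$. Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} settled the problem when $F$ is not $r$-partite, but much less is known otherwise. Even cycles in graphs were treated by Haxell, Kohayakawa and {\L}uczak~\cite{HKL} and by Morris and Saxton~\cite{MS}. The main step in~\cite{MS} is a \emph{balanced supersaturation} theorem, which finds a large and evenly spread family of $2\ell$-cycles in any graph with enough edges. Such a family is the input needed by the container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}.

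Mubayi and Yepremyan~\cite{MY1} began the study of linear even cycles in random hypergraphs, and Nie~\cite{Nie} proved the following.

\begin{thm}[\cite{Nie}]\label{thm:nie}
Let $r\ge4$ and $\ell\ge2$. There is $c>0$ such that, whenever $p\ge(\log n)^{2r-2}n^{-r+2+\frac{1}{2\ell-1}}$, a.a.s.
$$
\ex(G^r_{n,p},C^r_{2\ell})\le cpn^{r-1}.
$$
\end{thm}

The edges through one vertex show that the order $pn^{r-1}$ is correct. Independently, Mubayi and Yepremyan~\cite{MY2} proved Theorem~\ref{thm:nie} up to polylogarithmic factors.

Both proofs lift the Morris--Saxton theorem from graphs to $r$-graphs. Nie does this by induction on $r$. At each stage he sorts the codegrees into dyadic classes, and he treats large codegrees by a separate construction modelled on that of Balogh, Narayanan and Skokan~\cite{BNS}. Mubayi and Yepremyan regularize all pair degrees and then pass to a dense shadow graph. Nie and Spiro~\cite{NS} turned these two arguments into general lifting theorems, which again need the graph case as input. Another route to the graph case, starting from ordinary supersaturation, is due to Jiang and Longbrake~\cite{JL1}. Further balanced supersaturation theorems for linear cycles, aimed at sharp enumeration results, appear in~\cite{JL2} and~\cite{BGM}.

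\subsection{Our results}

We give a direct proof of Theorem~\ref{thm:nie}, in a slightly larger range of $p$.

\begin{thm}\label{thm:main}
Let $r\ge4$ and $\ell\ge2$. There is $c>0$ such that, whenever $p\ge(\log n)^{2}n^{-r+2+\frac{1}{2\ell-1}}$, a.a.s.
$$
\ex(G^r_{n,p},C^r_{2\ell})\le cpn^{r-1}.
$$
\end{thm}

The proof does not use the Morris--Saxton theorem or any other extremal result on cycles. It has no induction on $r$, no dyadic partition and no separate construction for large codegrees. We also prove the container statement that we need, so the only theorem quoted is the spectral theorem.

\subsection{Proof outline}

The heart of the proof is Theorem~\ref{thm:cycle}. It says that if an $r$-graph has at least $Kn^{r-1}$ edges and a sparse family of edge sets is forbidden, then some copy of $C^r_{2\ell}$ contains no forbidden set.

To find this copy we walk along pairs of vertices whose degree is at most $n^{-2/3}$ times the degree of either vertex. When $r\ge4$, half of the edges contain such a pair. A step from a vertex is weighted by the reciprocal of its degree, so no regularization is needed. The closed walks of length $2\ell$ then have total weight at least a constant, while the walks between two prescribed vertices have weight only $O(n^{-2/3})$. This immediately disposes of closed walks that repeat a vertex, and of those that contain a forbidden set made up of two or more arcs of the cycle. Forbidden sets that form a single arc are handled by one inequality for the eigenvalues.

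Given Theorem~\ref{thm:cycle}, a short algorithm covers the $C^r_{2\ell}$-free subgraphs of an $r$-graph by few subgraphs of half its size. We iterate this and take a union bound.

Several ingredients come from earlier work. Janzer~\cite{Jan} found cycles avoiding conflicts between pairs of vertices or edges by counting closed walks and comparing eigenvalue moments. Reciprocal degree weights were used for rainbow cycles by Janzer and Sudakov~\cite{JS} and by Kim, Lee, Liu and Tran~\cite{KLLT}. Our count of pairs of small relative degree is a local version of the large shadow argument in~\cite{MY2}. The algorithm in Section~\ref{sec:containers}, including its selection rule and potential function, is that of Campos and Samotij~\cite{CS}, adapted to receive the cycles one at a time. Our contribution is the direct proof of Theorem~\ref{thm:cycle}.

\subsection{Notations and structure}

We identify an $r$-graph with its set of edges. Throughout, $r\ge4$ and $\ell\ge2$ are fixed, $n$ is sufficiently large, and the constants in $O(\cdot)$ depend only on $r$ and $\ell$. We set
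$$
K=32\ell^2r^r\qquad\text{and}\qquad b=n^{\frac{1}{2\ell-1}}.
$$
Since $\ell\ge2$, we have $b^\ell\le n^{2/3}$.

Section~\ref{sec:super} finds the cycle, Section~\ref{sec:containers} builds the containers, and Section~\ref{sec:random} deduces Theorem~\ref{thm:main}.

\section{Balanced supersaturation}\label{sec:super}

We prove balanced supersaturation in a dual form, which asks for a single cycle. The usual form is not needed, but we derive it in Section~\ref{sec:remarks}.

\begin{thm}\label{thm:cycle}
There is $\epsilon=\epsilon(r,\ell)>0$ with the following property. Let $H$ be an $r$-graph on $[n]$ with $m\ge Kn^{r-1}$ edges, and let $0<Q\le\epsilon m/(bn)$. Let $\F$ be a family of subsets of $H$, of sizes between $2$ and $2\ell$, such that for each $j$ every edge lies in at most $Q^{j-1}$ members of size $j$. Then some copy of $C^r_{2\ell}$ in $H$ contains no member of $\F$.
\end{thm}

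\begin{proof}
We choose $\epsilon\le1$ at the end, and no implied constant in this proof depends on it.

The \emph{degree} of a set of vertices is the number of edges containing it. As long as some vertex has positive degree less than $m/(4n)$, or some $(r-1)$-set has positive degree less than $K/4$, delete all edges containing it. At most $m/4+Kn^{r-1}/4\le m/2$ edges are lost. Let $H'$ be what remains, let $V$ be its set of non-isolated vertices, and let $d(\cdot)$ denote degrees in $H'$. For distinct $x,y,z\in V$ we have
\begin{equation}\label{eq:degrees}
d(x)\ge\frac{m}{4n}\qquad\text{and}\qquad d(xyz)\le\frac{4r}{K}\,d(xy).
\end{equation}
For the second bound, count the pairs $(e,e')$ of edges of $H'$ with $x,y,z\in e$ and $e\setminus\{z\}\subseteq e'$. Each such $e$ occurs in at least $K/4$ pairs, while each $e'$ contains $x,y$ and occurs in at most $r$ pairs.

Call a pair of distinct vertices $x,y\in V$ \emph{light} if $d(xy)\le n^{-2/3}\min\{d(x),d(y)\}$. A \emph{walk} of length $k$ is a sequence $(x_0,e_1,x_1,\dots,e_k,x_k)$ in which each $x_{i-1}x_i$ is a light pair contained in $e_i\in H'$. Its $i$th \emph{step} $(x_{i-1},e_i,x_i)$ has weight $1/d(x_{i-1})$, and the weight of the walk is the product of the weights of its steps. Define a $V\times V$ matrix by
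$$
P(x,y)=\begin{cases}d(xy)/d(x),&\text{if $xy$ is light};\\ 0,&\text{otherwise}.\end{cases}
$$
Then $P^k(x,y)$ is the total weight of the walks of length $k$ from $x$ to $y$. The entries of $P$ are at most $n^{-2/3}$, and its row sums are at most $r$ because $\sum_{y\ne x}d(xy)=(r-1)d(x)$. Hence
\begin{equation}\label{eq:entries}
P^k(x,y)\le r^{k-1}n^{-2/3}\qquad\text{for all $k\ge1$ and $x,y\in V$}.
\end{equation}

Since $d(x)P(x,y)=d(y)P(y,x)$, the matrix $P$ is self-adjoint for the inner product $\langle f,g\rangle=\sum_xd(x)f(x)g(x)$. Let $(f_s)$ be an orthonormal basis of eigenvectors, with real eigenvalues $(\lambda_s)$. With the convention $0^0=1$,
\begin{equation}\label{eq:spectral}
P^k(y,x)=d(x)\sum_s\lambda_s^kf_s(x)f_s(y)\qquad\text{for all $k\ge0$}.
\end{equation}
A \emph{closed walk} will mean a walk of length $2\ell$ with $x_{2\ell}=x_0$. Its weight is unchanged by cyclic shifts, and the total weight of all closed walks is
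$$
Z=\tr P^{2\ell}=\sum_s\lambda_s^{2\ell}.
$$

\begin{claim}\label{claim:total}
$Z\ge r^{-2\ell}$.
\end{claim}

\begin{proof}
Suppose that an edge of $H'$ contains no light pair, and let $x$ be a vertex of least degree in it. Each of its other vertices $y$ satisfies $d(xy)>n^{-2/3}d(x)$, and for a given $x$ at most $rn^{2/3}$ vertices $y$ do so. As $r\ge4$, the number of such edges is at most
$$
n\,(rn^{2/3})^{r-1}\le r^{r-1}n^{r-1}\le m/4\le|H'|/2.
$$
Every other edge contributes at least $2$ to $\langle\mathbf 1,P\mathbf 1\rangle=\sum_{x,y}d(x)P(x,y)$. Thus $\langle\mathbf 1,P\mathbf 1\rangle\ge|H'|=\langle\mathbf 1,\mathbf 1\rangle/r$, and some eigenvalue is at least $1/r$.
\end{proof}

Call a closed walk \emph{proper} if $x_1,\dots,x_{2\ell}$ are distinct and the sets $e_i\setminus\{x_{i-1},x_i\}$ are disjoint from each other and from $\{x_1,\dots,x_{2\ell}\}$. The edges of a proper closed walk form a copy of $C^r_{2\ell}$.

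\begin{claim}\label{claim:proper}
The proper closed walks have total weight at least $Z/3$.
\end{claim}

\begin{proof}
If two of $x_1,\dots,x_{2\ell}$ equal the same vertex $x$, the closed walk splits into two walks from $x$ to $x$. By \eqref{eq:entries} and Claim~\ref{claim:total}, such closed walks have total weight $O(n\cdot n^{-4/3})=o(Z)$.

Now fix distinct $x_1,\dots,x_{2\ell}$ with all pairs $x_{i-1}x_i$ light. This fixes the weight. Choose $e_1,\dots,e_{2\ell}$ in turn. For the walk to be proper, $e_i$ has to avoid at most $2\ell r$ given vertices, all different from $x_{i-1}$ and $x_i$. By \eqref{eq:degrees}, this rules out a fraction at most $8\ell r^2/K\le1/(4\ell)$ of the $d(x_{i-1}x_i)$ options. So a fraction at least $(1-\frac1{4\ell})^{2\ell}\ge\frac12$ of all choices are proper, and the total weight is at least $(\frac12-o(1))Z$.
\end{proof}

\begin{claim}\label{claim:moments}
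$\sum_s|\lambda_s|^{2\ell-j}=O(b^{j-1}Z)$ for $2\le j\le2\ell$.
\end{claim}

\begin{proof}
For every real $\lambda$,
$$
(b|\lambda|)^{2\ell-j}\le1+(b\lambda)^{2\ell-2}\le1+b^\ell\lambda^2+b^{2\ell-1}\lambda^{2\ell},
$$
where the second step uses $u^{\ell-1}\le u+u^\ell$ with $u=b\lambda^2$. By \eqref{eq:entries}, $\sum_s\lambda_s^2=\tr P^2\le rn^{1/3}$. Summing over the eigenvalues, and using $b^\ell\le n^{2/3}$, $b^{2\ell-1}=n$ and Claim~\ref{claim:total}, we get
\[
b^{2\ell-j}\sum_s|\lambda_s|^{2\ell-j}\le n+rn+nZ=O(b^{2\ell-1}Z).\qedhere
\]
\end{proof}

For $J\subseteq[2\ell]$ of size $j\ge2$, let $Z_J$ be the total weight of the proper closed walks with $\{e_i:i\in J\}\in\F$. We show that $Z_J=O(\epsilon Z)$. Regard $[2\ell]$ as cyclically ordered.

\medskip
\noindent\textbf{Case 1: $J$ is not a cyclic interval.}
The family $\F$ has at most $mQ^{j-1}$ members of size $j$, so the steps indexed by $J$ can be chosen in $O(mQ^{j-1})$ ways. By \eqref{eq:degrees}, the product of their weights is at most $(4n/m)^j$. The other steps form at least two walks with prescribed ends and prescribed positive lengths. By \eqref{eq:entries} and $Qn/m\le\epsilon/b$,
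$$
Z_J=O\bigl(mQ^{j-1}(n/m)^jn^{-4/3}\bigr)=O\bigl((\epsilon/b)^{j-1}n^{-1/3}\bigr)=O(\epsilon Z).
$$

\noindent\textbf{Case 2: $J$ is a cyclic interval, possibly all of $[2\ell]$.}
After a cyclic shift, $J=[j]$. Call a walk of length $j$ \emph{forbidden} if its edges are distinct and form a member of $\F$. Only $O(d(x)Q^{j-1})$ forbidden walks start at a given vertex $x$, as we see by choosing the first edge and then a member of $\F$ containing it. The same bound holds for those that end at $x$. Put
$$
h(x)=\sum_s|\lambda_s|^{2\ell-j}f_s(x)^2,\qquad\text{so that}\qquad\sum_xd(x)h(x)=\sum_s|\lambda_s|^{2\ell-j}.
$$
A forbidden walk from $x$ to $y$ has weight at most $(4n/m)^{j-1}/d(x)$. By \eqref{eq:spectral} and the AM--GM inequality, the walks that close it up have total weight
$$
P^{2\ell-j}(y,x)\le d(x)\,\frac{h(x)+h(y)}{2}.
$$
So it contributes at most $(4n/m)^{j-1}(h(x)+h(y))/2$ to $Z_J$. Summing over the forbidden walks and applying Claim~\ref{claim:moments},
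$$
Z_J=O\Bigl((Qn/m)^{j-1}\sum_xd(x)h(x)\Bigr)=O\bigl((\epsilon/b)^{j-1}b^{j-1}Z\bigr)=O(\epsilon Z).
$$

There are fewer than $4^\ell$ sets $J$, so $\sum_JZ_J<Z/3$ if $\epsilon$ is small enough. By Claim~\ref{claim:proper}, some proper closed walk is counted in no $Z_J$. Its edges form the required copy.
\end{proof}

\section{Container theorems}\label{sec:containers}

We now combine Theorem~\ref{thm:cycle} with the algorithm of Campos and Samotij~\cite[Theorem~A]{CS}, which we analyse in full.

\begin{thm}\label{thm:halve}
Every $r$-graph $H$ on $[n]$ with $m\ge2Kn^{r-1}$ edges has a family of at most $\exp(O(bn\log n))$ subgraphs, each with at most $m/2$ edges, such that every $C^r_{2\ell}$-free subgraph of $H$ lies in one of them.
\end{thm}

\begin{proof}
Take $\epsilon$ from Theorem~\ref{thm:cycle} and put $Q=\epsilon m/(2bn)\ge1$. Let $I\subseteq H$ be $C^r_{2\ell}$-free. We maintain an antichain $\F$ of nonempty subsets of $H$ of size at most $2\ell$, none of them contained in $I$. Thus $I$ always lies in
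$$
H_\F=\{e\in H:\{e\}\notin\F\}.
$$
Let $\deg_j(T)$ be the number of members of $\F$ of size $j$ that contain $T$. A pair $(T,j)$ with $1\le|T|<j$ is \emph{crowded} if $\deg_j(T)>Q^{j-|T|}$. To \emph{insert} a set means to add it to $\F$ and delete the members that properly contain it.

Start with $\F=\emptyset$, and perform the following round as long as $|H_\F|>m/2$. All choices are made by a fixed rule that depends only on $H$ and $\F$.
\begin{enumerate}
\item[(i)] If no pair is crowded, apply Theorem~\ref{thm:cycle} to $H_\F$ and the members of $\F$ of size at least $2$. This gives a copy of $C^r_{2\ell}$ containing no member of $\F$. Insert it.
\item[(ii)] Otherwise choose a crowded pair $(T,j)$ with $j$ smallest and, subject to that, $|T|$ largest. If $T\not\subseteq I$, insert $T$. If $T\subseteq I$, \emph{record} $T$, and insert $S\setminus T$ for every member $S\supseteq T$ of size $j$.
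\end{enumerate}
No inserted set lies in $I$. No inserted set contains a current member, since in (ii) it is a proper subset of a member of the antichain. The sets inserted in one round are distinct and have the same size. So $\F$ keeps the stated properties.

We claim that at all times
\begin{equation}\label{eq:invariant}
\deg_i(U)\le2Q^{i-|U|}\qquad\text{whenever }1\le|U|<i.
\end{equation}
Only a round that inserts $i$-sets can increase $\deg_i(U)$. Before such a round $(U,i)$ is not crowded, because in (ii) we have $i<j$. So it suffices to check that at most $Q^{i-|U|}$ of the inserted sets contain $U$. This is clear if only one set is inserted. If $T$ is recorded, then $i=j-|T|$, and the number in question is $0$ when $U$ meets $T$. Otherwise it is $\deg_j(T\cup U)$, which is at most $Q^{i-|U|}$ by the maximality of $|T|$. This proves \eqref{eq:invariant}.

Consider the potential
$$
\Phi=\sum_{S\in\F}(5Q)^{-|S|}.
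$$
By \eqref{eq:invariant}, the members properly containing a given set of size $i\ge1$ contribute at most
$$
\sum_{a\ge1}2Q^a(5Q)^{-i-a}=\tfrac12(5Q)^{-i}.
$$
Taking $i=1$ and summing over the edges of $H$ shows that $\Phi\le m/Q=2bn/\epsilon$ at all times. The same estimate shows that each inserted $i$-set raises $\Phi$ by at least $\frac12(5Q)^{-i}$, so the process stops. A round that records a set inserts more than $Q^i$ sets of some size $i<2\ell$, and hence raises $\Phi$ by at least $\frac12\cdot5^{-2\ell}$. Therefore the union $R$ of the recorded sets has size $O(bn)$.

The process consults $I$ only to ask whether $T\subseteq I$. If the answer is yes, then $T\subseteq R$. If it is no, then $T\not\subseteq R$, since $R\subseteq I$. So $H$ and $R$ determine the whole run, and in particular the final $H_\F$, which contains $I$ and has at most $m/2$ edges. As $I$ varies, $R$ takes at most $n^{O(bn)}$ values.
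\end{proof}

\begin{thm}\label{thm:containers}
There are a constant $c_1=c_1(r,\ell)$ and a family $\C$ of at most $\exp(c_1bn(\log n)^2)$ $r$-graphs on $[n]$, each with at most $2Kn^{r-1}$ edges, such that every $C^r_{2\ell}$-free $r$-graph on $[n]$ lies in a member of $\C$.
\end{thm}

\begin{proof}
Begin with the family $\{K^r_n\}$. In each of $\lceil\log_2n\rceil$ stages, replace every member with more than $2Kn^{r-1}$ edges by the subgraphs given by Theorem~\ref{thm:halve}. After $i$ stages every member has at most $\max\{2Kn^{r-1},2^{-i}n^r\}$ edges, and each stage multiplies the size of the family by at most $\exp(O(bn\log n))$.
\end{proof}

\section{Random Tur\'an theorem for linear even cycles}\label{sec:random}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mu=pn^{r-1}$, so that the hypothesis reads $\mu\ge bn(\log n)^2$. Take $c_1$ and $\C$ from Theorem~\ref{thm:containers}, and let $c=\max\{18K,c_1+1\}$ and $t=\lceil c\mu\rceil$. If $\ex(G^r_{n,p},C^r_{2\ell})>c\mu$, then $G^r_{n,p}$ contains $t$ edges of some member of $\C$. The probability of this is at most
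\[
|\C|\binom{2Kn^{r-1}}{t}p^t\le\exp(c_1\mu)\left(\frac{6K\mu}{t}\right)^t\le\exp(c_1\mu)\,3^{-t}\le\exp(-\mu)\to0.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item Theorem~\ref{thm:cycle} implies the balanced supersaturation theorem of~\cite{Nie} for $r\ge4$ with all of its logarithmic factors removed. Let $H$ be an $r$-graph on $[n]$ with $m\ge2Kn^{r-1}$ edges, and put $q=\lfloor4^{-\ell}\epsilon m/(2bn)\rfloor$. For a collection $\cS$ of copies of $C^r_{2\ell}$ in $H$, let $\Delta_j(\cS)$ be the largest number of them that share $j$ edges. Following the greedy scheme of~\cite{MS}, take $\cS$ maximal subject to $\Delta_j(\cS)\le q^{2\ell-j}$ for $1\le j\le2\ell$. Call a set of $j$ edges \emph{saturated} if it lies in exactly $q^{2\ell-j}$ members of $\cS$. In particular, the members of $\cS$ are saturated.

By double counting, each edge lies in at most $4^\ell q^{j-1}$ saturated $j$-sets. If at least $m/2$ edges were unsaturated, Theorem~\ref{thm:cycle} applied to these edges with $Q=4^\ell q$ would give a copy with no saturated subset, contradicting maximality. Hence $|\cS|\ge mq^{2\ell-1}/(4\ell)$, and
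$$
\Delta_j(\cS)=O\left(\frac{|\cS|}{m}\left(\frac{n^{1+\frac1{2\ell-1}}}{m}\right)^{j-1}\right)\qquad\text{for }1\le j\le2\ell.
$$
A reader who prefers to quote the standard container lemma can use this in place of the algorithm in Section~\ref{sec:containers}.

\item The assumption $r\ge4$ is needed for Claim~\ref{claim:total}. For $r=3$ the same count works only with $n^{-1/2}$ in place of $n^{-2/3}$, which is too weak for our proof of Claim~\ref{claim:moments}. We have not treated the bounds of~\cite{Nie} for $r=3$ or for Berge cycles.
\end{itemize}

\end{document}
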